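\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}

\title{Prethermalization of kicked rotors\\ in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a lattice of classical rotors kicked at a high frequency $\Omega$, we prove that
the Gibbs state of an effective Hamiltonian survives for
$\exp\bigl(c(\Omega\log\Omega)^{2/3}\bigr)$ kicks. The estimate holds in every dimension,
at every positive temperature and uniformly in the number of rotors. Earlier theorems on
slow heating require a bounded local energy and do not cover this model. We also prove
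that the absorption spectrum of the lattice has a tail of the same order, up to the
constant in the exponent. Thus in linear response our exponent is optimal and the
Gaussian law proposed for the model does not hold. As a second application, we show that
the Verlet method nearly conserves the energy of $N$ thermal Lennard-Jones particles for
$n$ steps when the step size is a negative power of $\log(nN)$.
\end{abstract}

\section{Introduction}

Periodic forcing is expected to heat a large Hamiltonian system without limit. If the
forcing is fast, the heating is preceded by a long \emph{prethermal} regime, in which the
system is described by the Gibbs state of an effective Hamiltonian. The duration of this
regime is a central question in the theory of driven many-body systems, see the
review~\cite{HMAD}. The same question arises in molecular dynamics, where the forcing
comes from the discretisation of time.

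For a fixed number of degrees of freedom the answer is classical. An analytic near
identity symplectic map is exponentially close to a Hamiltonian flow, so the energy
drifts exponentially slowly while the trajectory remains in a compact
set~\cite{Nei84,BG,HLW}. Exponential bounds which are uniform in the size of the system
have been proved for quantum spins and lattice fermions~\cite{KMS,ADHH} and for classical
spins~\cite{Mori}. They rely on a bound for the energy of each site. There is no such bound
when the kinetic energy is quadratic: a large system at positive temperature contains
particles which are fast enough to resonate with the forcing.

The standard model for this situation is a lattice of kicked rotors~\cite{KK}. Let
$\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $d\ge1$ and $L\ge3$, and let $N=L^d$. For
$z=(\theta,p)\in\mathbb T^\Lambda\times\mathbb R^\Lambda$ define
$$
K(p)=\frac12\sum_{x\in\Lambda}p_x^2,\qquad
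V(\theta)=-\sum_{\langle xy\rangle}\cos(\theta_x-\theta_y),\qquad H=K+V,
$$
where $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\langle xy\rangle$ runs over the nearest
neighbour bonds. The evolution over one period $\epsilon=2\pi/\Omega$ is the map
\begin{equation}\label{Eq:map}
F_\epsilon(\theta,p)=(\theta+\epsilon\bar p,\bar p),\qquad \bar p=p-\epsilon\nabla V(\theta).
\end{equation}

The diffusion observed in this model at large times has a rate which is a power of
$\epsilon$, see~\cite{CV}. On the other hand, Rajak, Citro and Dalla Torre~\cite{RCD} found
numerically that the diffusion starts only after a very long plateau. Rajak, Dana and
Dalla Torre~\cite{RDD} modelled the plateau by a Gibbs state and computed the probability
that two neighbours meet a resonance of a fixed order. This led them to a lifetime of the
form $\exp(B\Omega^2)$, independent of $N$. The mechanism is called \emph{statistical
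Floquet prethermalization} in~\cite{HMAD}, where the model is placed outside the reach of
the rigorous theory. As far as we know, it has remained open whether the lifetime exceeds
every power of $\Omega$ uniformly in $N$.

In this paper we answer that question. Let
\begin{equation}\label{Eq:ell}
\ell(\Omega)=(\Omega\log\Omega)^{2/3}.
\end{equation}
We construct a small local correction $W$ to the Hamiltonian $H$ and show that the local
distributions of the Gibbs state of $H+W$ remain almost unchanged during
$$
\exp\bigl(c\,\ell(\Omega)\bigr)
$$
iterations of $F_\epsilon$, where $c>0$ depends on the dimension and the temperature only
(Theorem~\ref{Thm:main}). In particular, the energy per site is almost constant on this
time scale.

The function $\ell$ is intrinsic to the lattice. We prove that the spectral weight of $V$
at frequencies above $\Omega$, which determines the absorption of energy from a weak
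forcing, lies between $\exp(-C\ell(\Omega))$ and $\exp(-c\,\ell(\Omega))$
(Theorem~\ref{Thm:spectrum}). This is much larger than a Gaussian tail, and also larger than
the exponential tail of a spin system. Heuristically, a rotor has speed $P$ with
probability about $\exp(-cP^2)$. It resonates with the forcing through a harmonic of order
$\Omega/P$, whose amplitude is about $\exp(-c\,\Omega P^{-1}\log P)$. The product is largest
when $P^3$ is of order $\Omega\log\Omega$, so the order of the dominant resonance grows
with $\Omega$. A balance of this kind goes back to the theory of molecular collisions of
Landau and Teller~\cite{LT}.

Our results have two limitations. They concern the stability of the prethermal state. The
relaxation of other initial distributions towards it, which is observed in~\cite{RCD,RDD},
remains open. Also, the optimality of $\ell$ is established for linear response. We do
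not prove an upper bound for the lifetime under the nonlinear dynamics.

Probabilistic estimates were combined with perturbation theory in the thermodynamic limit
by Carati and Maiocchi~\cite{CM}, who constructed an adiabatic invariant for an autonomous
chain. In their problem the Gibbs measure is exactly invariant, so rare events stay rare.
The use of stationarity to exclude fast particles goes back to Lanford~\cite{Lanford}. In
the driven problem no invariant Gibbs measure is known, and we have to prove that a small
density of resonant rotors does not multiply. To this end we compare the map with a
measure-preserving flow for a single step only. We convert the comparison into a bound in
total variation, which can be iterated without any exponential loss.

The paper has four more sections. In Section~\ref{Se:mod} we estimate modified
Hamiltonians with constants which do not depend on the dimension of the phase space.
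In Section~\ref{Se:rotors} we construct the prethermal state and prove its stability.
Section~\ref{Se:spectrum} contains the bounds for the absorption spectrum. Finally, in
Section~\ref{Se:MD} we consider the Verlet method with step $h$ for the Lennard-Jones fluid,
where $\ell$ is replaced by $h^{-12/19}$.

\section{Modified Hamiltonians}\label{Se:mod}

\subsection{Finite differences of iterates}

Let $\|\cdot\|$ be any norm on $\mathbb C^M$ and let $B_r$ be the open ball of radius $r$
around a point $z_0$. Consider a family of maps $f_s(z)$ which is holomorphic for $|s|<1$,
$z\in B_1$ and satisfies
\begin{equation}\label{Eq:near}
\|f_s(z)-z\|\le|s|.
\end{equation}
Expand the operator $T_sg=g\circ f_s$ in powers of $s$. Since $T_s$ is multiplicative and
$T_0=I$, its formal logarithm is a derivation. Thus $\log T_s=\sum_{j\ge1}s^jY_j$, where the
$Y_j$ are holomorphic vector fields. Let
$$
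Z_m=\sum_{j=1}^m s^jY_j .
$$
The next lemma is a form of the theorems of~\cite{Nei84,BG}. Its proof uses the
interpolating vector fields of Gelfreich and Vieiro~\cite{GV18} and follows their argument
in~\cite{GV24}. We include it since we need all the constants to be absolute.

\begin{lemma}\label{Le:mod}
If $1\le k\le m$ and $|s|\le1/(8m)$, then on $B_{1/2}$
\begin{equation}\label{Eq:tail}
\Bigl\|\sum_{j=k}^m s^jY_j\Bigr\|\le C_k|s|^k,
\end{equation}
where $C_k$ depends on $k$ only and $C_1=2$. If $|s|\le1/(8em)$, then the solution of
$\zeta'=Z_m(\zeta)$, $\zeta(0)=z_0$, is holomorphic and stays in $B_{1/2}$ for complex
$|t|<2e$, and
\begin{equation}\label{Eq:err}
\|\zeta(1)-f_s(z_0)\|\le e^{-m}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in B_{1/2}$ and $|s|\le1/(2j)$. By \eqref{Eq:near} the iterates $f_s^i(z)$ with
$0\le i\le j$ belong to $B_1$. For $1\le k\le j$ the finite difference
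$$
\Delta_k(z)=\bigl((T_s-I)^k\mathrm{id}\bigr)(z)
=\sum_{i=0}^{k-1}(-1)^{k-1-i}\binom{k-1}{i}\bigl(f_s^{i+1}(z)-f_s^i(z)\bigr)
$$
has norm at most $2^{k-1}|s|$. Hence the vector
$\sum_{k=1}^j(-1)^{k-1}\Delta_k(z)/k$ has norm at most $2^{j-1}|s|$. Since
$(T_s-I)^k=O(s^k)$, the coefficient of $s^j$ in this vector is $Y_j(z)$. The Cauchy estimate
gives $\|Y_j(z)\|\le(4j)^{j-1}$. If $|s|\le1/(8m)$, then $4j|s|\le1/2$ for $j\le m$, and
\eqref{Eq:tail} follows with $C_k=\sum_{j\ge k}(4j)^{k-1}2^{k-j}$.

In particular $\|Z_m\|\le2|s|$, so $\zeta(t)$ stays in $B_{1/2}$ for $|t|<1/(4|s|)$. The
function $s\mapsto\zeta(1)-f_s(z_0)$ is therefore holomorphic in the disk $|s|<1/(8m)$, where
its norm is at most $3|s|<1$. It is $O(s^{m+1})$ because $\exp Z_m=T_s+O(s^{m+1})$. By the
Schwarz lemma its norm is at most $(8m|s|)^{m+1}$, which implies \eqref{Eq:err}.
\end{proof}

\subsection{Compositions of Hamiltonian flows}

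We write $X_A$ for the Hamiltonian vector field of a function $A$. Suppose that
$F_\epsilon$ is a composition of flows of $K$ and $V$ with times proportional to $\epsilon$,
the total time of each being $\epsilon$. The map \eqref{Eq:map} has this form. Suppose also
that $f_s=F_{\sigma s}$ satisfies \eqref{Eq:near} for some $\sigma>0$. The
Baker--Campbell--Hausdorff formula (see \cite[Ch.~III and IX]{HLW}) shows that
$Y_j=\sigma^jX_{H_j}$, where $H_1=K+V$ and $H_j$ is a universal linear combination of
iterated Poisson brackets with $j$ entries, each equal to $K$ or $V$. If the composition
is symmetric, then $H_2=0$. Let
\begin{equation}\label{Eq:Hstar}
m=\Bigl\lfloor\frac{\sigma}{8e\epsilon}\Bigr\rfloor,\qquad
H_*=\sum_{j=1}^m\epsilon^{j-1}H_j .
\end{equation}
If $m\ge1$, Lemma~\ref{Le:mod} applies with $s=\epsilon/\sigma$ and $Z_m=\epsilon X_{H_*}$.

\section{Lattices of kicked rotors}\label{Se:rotors}

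We fix $d$ and an inverse temperature $\beta>0$. In this section and the next one, $c$ and
$C$ denote positive constants which depend on $d$ and $\beta$ only and may change from line
to line. In particular, they do not depend on $L$. We assume that $\epsilon>0$ is smaller
than such a constant. Distances in $\Lambda$ are graph distances. When trajectories are
compared, the angles are lifted to $\mathbb R$.

\subsection{The prethermal state}

For a large number $P$ we define
\begin{equation}\label{Eq:norm}
\|(\theta,p)\|=\max_{x\in\Lambda}\,\max\Bigl\{\frac{2|\theta_x|}{\log P},\frac{|p_x|}{P}\Bigr\},
\qquad \sigma=\frac{\log P}{10P}.
\end{equation}
Note that every coordinate of a vector is at most $P$ times its norm.

\begin{lemma}\label{Le:norm}
There is $P_0=P_0(d)$ with the following property. Let $P\ge P_0$ and let $z_0$ be a real
point with $|p_x|\le3P$ for all $x$. Then on $B_1$ we have
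$|\cos(\theta_x-\theta_y)|\le P$ and $\|X_H\|\le1/\sigma$, and $f_s=F_{\sigma s}$ satisfies
\eqref{Eq:near}.
\end{lemma}

\begin{proof}
On $B_1$ we have $|\operatorname{Im}(\theta_x-\theta_y)|\le\log P$, so the sine and the cosine
of $\theta_x-\theta_y$ are bounded by $P$. Thus $|\partial_{\theta_x}V|\le2dP$ and
$|p_x|\le4P$. Choose $P_0$ so that $2d\sigma\le1$ for $P\ge P_0$. Then
$\|X_H\|\le\max\{8P/\log P,2d\}\le1/\sigma$. The map $F_{\sigma s}$ changes $p_x$ by at most
$P|s|$, and it changes $\theta_x$ by at most $5P\sigma|s|=\frac12|s|\log P$.
\end{proof}

For the rest of this section we let
$$
P=\bigl(\epsilon^{-1}\log\epsilon^{-1}\bigr)^{1/3},\qquad \ell=\ell(1/\epsilon)=P^2,
$$
and define $m$ and $H_*$ by \eqref{Eq:Hstar}. Since
$\sigma/\epsilon=P^2\log P/(10\log\epsilon^{-1})$, we have
\begin{equation}\label{Eq:m}
c\,\ell\le m\le\ell .
\end{equation}

The function $H_*$ is a polynomial of high degree in $p$ and has to be modified at large
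momenta. Take a smooth function $\kappa:\mathbb R\to[-3P,3P]$ such that $|\kappa'|\le1$ and
$\kappa(t)=t$ for $|t|\le2P$, and apply it to each component of $p$. We define
\begin{equation}\label{Eq:W}
W(\theta,p)=(H_*-H)(\theta,\kappa(p)),\qquad \tilde H=H+W .
\end{equation}
These functions are translation invariant and do not depend on $\beta$. If $|p_x|\le2P$ for
all $x$, then $\tilde H=H_*$.

\begin{proposition}\label{Pro:W}
The derivatives $\partial_{\theta_x}W$ and $\partial_{p_x}W$ depend only on the sites within
distance $m$ of $x$ and are bounded by $C\epsilon P$. Moreover,
$\sup W-\inf W\le C\epsilon P^2N$.
\end{proposition}

\begin{proof}
The Poisson bracket of functions which depend on disjoint sets of sites is zero. Hence
each term of $H_j$ depends on a connected set with at most $j$ bonds, which proves the
first claim. For $j\ge2$ a non-zero bracket contains at most $j-1$ copies of $K$, so its
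degree in $p$ is at most $j-1$.

Consider the real region where all $|p_x|\le3P$. There the first derivatives of
$\epsilon H_2$ and $\epsilon^2H_3$ are bounded by $C\epsilon P$ and $C\epsilon^2P^2$
respectively. By \eqref{Eq:tail} with $k=4$, the first derivatives of
$\sum_{j=4}^m\epsilon^{j-1}H_j$ are bounded by
$$
C_4P\epsilon^3\sigma^{-4}\le C\epsilon P\,(\epsilon P^2)^2 .
$$
Since $\epsilon P^2\to0$ as $\epsilon\to0$, the first derivatives of $H_*-H$ are bounded by
$C\epsilon P$ in this region. Both remaining claims follow.
\end{proof}

The \emph{prethermal state} is the probability measure
$$
d\mu=Z^{-1}e^{-\beta\tilde H}\,d\theta\,dp .
$$
In this section $\E$ denotes the mean with respect to $\mu$. We may assume that the first
derivatives of $W$ are bounded by $1$. Then the density of $p_x$, conditioned on all other
variables, is at most $C\exp(-\beta p_x^2/4)$. In particular,
\begin{equation}\label{Eq:gauss}
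\mu(|p_x|>P)\le Ce^{-\beta\ell/4},\qquad \E\,p_x^4\le C .
\end{equation}
Let $\Psi^t$ be the flow of $\tilde H$. Along this flow $|\dot p_x|\le2d+1$, so the flow is
complete. It preserves $\mu$ exactly.

\subsection{Comparison of the map with the flow}

In a large lattice a typical point has $|p_y|>3P$ at many sites, so Lemma~\ref{Le:norm} does
not apply to it. We show that only the sites near $x$ matter for the motion of the rotor at
$x$. Let $R=m(m+1)$, let $\Lambda_x$ be the set of sites within distance $R$ of $x$, and let
$$
A_x=\{z:\ |p_y|>P\ \text{for some } y\in\Lambda_x\}.
$$
By \eqref{Eq:m} and \eqref{Eq:gauss} we have $\mu(A_x)\le e^{-c\ell}$.

\begin{proposition}\label{Pro:step}
Let $u$ be one of the coordinates $\theta_x$, $p_x$. Then for every real $z$
\begin{equation}\label{Eq:step}
|u(F_\epsilon(z))-u(\Psi^\epsilon(z))|\le2Pe^{-m}+\mathbf 1_{A_x}(z).
\end{equation}
Consequently, $\E|u\circ F_\epsilon-u\circ\Psi^\epsilon|\le e^{-c\ell}$.
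\end{proposition}

\begin{proof}
Both maps change $p_x$ by $O(\epsilon)$ and change $\theta_x$ by $\epsilon p_x+O(\epsilon)$,
uniformly in $z$. So the left-hand side of \eqref{Eq:step} never exceeds $1$, and it remains
to consider $z\notin A_x$.

For any point $w$, let $w^\circ$ be the point obtained by setting the momenta outside
$\Lambda_x$ to zero. Let $u_j$ be the $j$-th derivative of $u$ along the flow $\Psi^t$. By
Proposition~\ref{Pro:W}, $u_j$ depends only on the sites within distance $jm$ of $x$. Hence
$u_j(w)=u_j(w^\circ)$ for $j\le m+1$.

Suppose that the momenta of $w$ satisfy $|p_y|<2P$ on $\Lambda_x$. Then $\tilde H=H_*$ near
$w^\circ$. Therefore $\epsilon^ju_j(w^\circ)/j!$ is the $j$-th Taylor coefficient of
$u(\zeta(t))$, where $\zeta$ is the solution of Lemma~\ref{Le:mod} with $z_0=w^\circ$. The Cauchy
estimate on the circle $|t|=e$ gives
\begin{equation}\label{Eq:rem}
\frac{\epsilon^{m+1}|u_{m+1}(w)|}{(m+1)!}\le Pe^{-m-1}.
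\end{equation}

Now let $z\notin A_x$. The functions $u(\Psi^t(z))$ and $u(\Psi^t(z^\circ))$ have the same
Taylor polynomial of degree $m$ at $t=0$. For $0\le t\le\epsilon$ the momenta change by less
than $1$, so \eqref{Eq:rem} holds along both trajectories. Taylor's formula implies
$$
|u(\Psi^\epsilon(z))-u(\Psi^\epsilon(z^\circ))|\le2Pe^{-m-1}.
$$
During this time the trajectory of $z^\circ$ stays in the region where $\tilde H=H_*$. Thus
\eqref{Eq:err} gives $|u(\Psi^\epsilon(z^\circ))-u(F_\epsilon(z^\circ))|\le Pe^{-m}$. Finally,
$u(F_\epsilon(z^\circ))=u(F_\epsilon(z))$ by \eqref{Eq:map}.
\end{proof}

\subsection{Stability of the prethermal state}

We write $d_{TV}(X,Y)=\sup_A|\mathbb P(X\in A)-\mathbb P(Y\in A)|$ for the total variation
distance between the laws of two random variables. The next lemma is a standard smoothing
argument.

\begin{lemma}\label{Le:TV}
Let $X$ and $Y$ be random points in a product of $M$ lines or circles, and let $e_i$ be the
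coordinate vectors. Suppose that for all $i$ and all $t\in\mathbb R$
$$
\E\operatorname{dist}(X_i,Y_i)\le\eta,\qquad d_{TV}(X+te_i,X)\le a|t|,\qquad
d_{TV}(Y+te_i,Y)\le a|t|,
$$
where $a,\eta>0$. Then $d_{TV}(X,Y)\le2M\sqrt{a\eta}$.
\end{lemma}

\begin{proof}
Let $U$ be uniformly distributed in $[-\rho,\rho]^M$ and independent of $(X,Y)$.
Conditioning on $U$, we see that $d_{TV}(X+U,X)$ and $d_{TV}(Y+U,Y)$ are at most $Ma\rho$.
Conditioning on $(X,Y)$, we see that $d_{TV}(X+U,Y+U)\le M\eta/(2\rho)$. It remains to add
these bounds with $\rho=\frac12\sqrt{\eta/a}$.
\end{proof}

Let $\mu_n$ be the image of $\mu$ under $F_\epsilon^n$. For $Q\subset\Lambda$ we denote by
$\|\mu_n-\mu\|_Q$ the supremum of $|\mu_n(A)-\mu(A)|$ over the events $A$ which depend only on
the sites of $Q$.

\begin{theorem}\label{Thm:main}
For every $d\ge1$ and $\beta>0$ there are $c,\epsilon_0>0$ such that for all
$\epsilon\in(0,\epsilon_0)$, $L\ge3$, $Q\subset\Lambda$ and $n\ge1$
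$$
\|\mu_n-\mu\|_Q\le|Q|\,n^{d+1}\exp\Bigl(-c\bigl(\epsilon^{-1}\log\epsilon^{-1}\bigr)^{2/3}\Bigr).
$$
\end{theorem}

\begin{proof}
We start with $n=1$. Let $z$ be distributed according to $\mu$, and let $X$ and $Y$ be the
restrictions to $Q$ of $F_\epsilon(z)$ and $\Psi^\epsilon(z)$. Their laws are marginals of
$\mu_1$ and $\mu$.

Let $\varphi$ be the density of $\mu$. For every coordinate $u$,
Proposition~\ref{Pro:W} and \eqref{Eq:gauss} give
$$
\|\partial_u\varphi\|_{L^1}=\beta\,\E|\partial_u\tilde H|\le C .
$$
The map $F_\epsilon$ preserves volume, so $\mu_1$ has density
$\varphi\circ F_\epsilon^{-1}$. Each column of the Jacobian matrix of $F_\epsilon^{-1}$ has at
most $C$ non-zero entries, and they are bounded by $C$. Hence
$\|\partial_u(\varphi\circ F_\epsilon^{-1})\|_{L^1}\le C$ as well. Consequently, a shift of one
coordinate by $t$ changes $\mu$ and $\mu_1$, and therefore their marginals, by at most $C|t|$
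in total variation. Lemma~\ref{Le:TV} with $M=2|Q|$ and Proposition~\ref{Pro:step} imply
\begin{equation}\label{Eq:one}
\|\mu_1-\mu\|_Q\le|Q|e^{-c\ell}.
\end{equation}

Now let $A$ depend only on $Q$. By \eqref{Eq:map} the event $F_\epsilon^{-k}(A)$ depends only on
the sites within distance $k$ of $Q$. There are at most $(2k+1)^d|Q|$ such sites, so
\eqref{Eq:one} gives
$$
|\mu_{k+1}(A)-\mu_k(A)|=\bigl|(\mu_1-\mu)\bigl(F_\epsilon^{-k}(A)\bigr)\bigr|
\le(2k+1)^d|Q|e^{-c\ell}.
$$
We sum over $0\le k<n$ and absorb the factor $2^d$ by decreasing $c$.
\end{proof}

The theorem controls both the mean energy and the energy of individual trajectories.

\begin{corollary}\label{Co:energy}
For all sufficiently small $\epsilon$, all $L\ge3$ and all $n\ge1$,
$$
\frac1N\bigl|\E(H\circ F_\epsilon^n)-\E H\bigr|\le n^{d+3}e^{-c\ell},\qquad
\frac1N\,\E\max_{k\le n}\bigl|\tilde H\circ F_\epsilon^k-\tilde H\bigr|\le n^{d+3}e^{-c\ell}.
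$$
\end{corollary}

\begin{proof}
Write $H=\sum_xg_x$, where $g_x=\frac12p_x^2-\frac12\sum_y\cos(\theta_x-\theta_y)$ and $y$ runs
over the neighbours of $x$. Let $Q$ consist of $x$ and its neighbours. A maximal coupling of
the two marginals and the Cauchy--Schwarz inequality give
$$
|\E(g_x\circ F_\epsilon^n)-\E g_x|\le\|\mu_n-\mu\|_Q^{1/2}
\bigl(\|g_x\circ F_\epsilon^n\|_{L^2(\mu)}+\|g_x\|_{L^2(\mu)}\bigr).
$$
Since $|p_x\circ F_\epsilon^n|\le|p_x|+2d\epsilon n$, the last factor is at most $Cn^2$. This
proves the first estimate.

For the second one we use the identity $\tilde H=\tilde H\circ\Psi^\epsilon$, the mean value
theorem and \eqref{Eq:step} to get
$$
|\tilde H\circ F_\epsilon-\tilde H|\le C\sum_x(1+|p_x|)\bigl(Pe^{-m}+\mathbf 1_{A_x}\bigr).
$$
Theorem~\ref{Thm:main} with $Q=\Lambda_x$ shows that $\mu_k(A_x)\le n^{d+1}e^{-c\ell}$ for $k<n$.
By the Cauchy--Schwarz inequality, the mean of the right-hand side with respect to $\mu_k$ is
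at most $CNn^{(d+3)/2}e^{-c\ell}$. It remains to sum over $k<n$.
\end{proof}

Together with Proposition~\ref{Pro:W}, the second estimate shows that for a suitable $c>0$,
with probability at least $1-e^{-c\ell}$, the energy per site $H/N$ stays within
$C\epsilon^{1/3}(\log\epsilon^{-1})^{2/3}$ of its initial value during $e^{c\ell}$ kicks.

\begin{remark}
The proof does not use decay of correlations or uniqueness of the Gibbs state. Therefore
it is not affected by the phase transitions of the lattice in dimensions $d\ge2$.
\end{remark}

\section{Absorption of energy in linear response}\label{Se:spectrum}

In this section $\E$ denotes the mean with respect to the Gibbs measure of $H$, and $\Phi^t$ is
the flow of $H$. The spectral measure $\nu$ of the potential is defined by
$$
\frac1N\operatorname{Cov}(V,V\circ\Phi^t)=\int_{\mathbb R}e^{i\omega t}\,d\nu(\omega).
$$
Its meaning is given by the Kubo formula: under the Hamiltonian $H+\xi g(t)V$, where $g$ is a
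smooth pulse, the mean energy absorbed per site is
$\frac12\beta\xi^2\int\omega^2|\hat g(\omega)|^2d\nu(\omega)$ to the leading order in $\xi$.

We estimate the tail of $\nu$ through its moments, as is customary for spin
systems~\cite{ADH,Parker}. Let $\mathcal L=\{\cdot,H\}$ and
$$
M_n=\int\omega^{2n}d\nu(\omega)=\frac1N\,\E(\mathcal L^nV)^2,\qquad n\ge1 .
$$
Since $\mathcal LV=\sum_xp_x\partial_{\theta_x}V$, we have $M_1\le4d^2/\beta$.

\subsection{Moments of the spectral measure}

\begin{proposition}\label{Pro:moments}
Let $a_n=n^{3/2}/\log n$. There is $n_0=n_0(d,\beta)$ such that for all $n\ge n_0$ and $L\ge3$
$$
(ca_n)^{2n}\le M_n\le(Ca_n)^{2n}.
$$
\end{proposition}

\begin{proof}
We first prove the upper bound. Let $v_b$ be the term of $V$ which corresponds to a bond $b$.
Then $\mathcal L^nv_b$ depends only on the sites within distance $n$ of $b$. Integration by
parts gives $\E(A'\,\mathcal LA)=\beta^{-1}\E\{A,A'\}$ for functions $A,A'$ which are polynomial
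in $p$ and smooth in $\theta$. Hence $\mathcal L^nv_b$ and $\mathcal L^nv_{b'}$ are orthogonal if
the distance between the bonds exceeds $2n$, and
$$
M_n\le Cn^d\max_b\E(\mathcal L^nv_b)^2 .
$$
Given a real point, let $P$ be the largest of the numbers $\sqrt n$ and $|p_y|$, where $y$ is
within distance $n$ of $b$. We set all other momenta to zero, which does not change
$\mathcal L^nv_b$, and apply Lemma~\ref{Le:norm} with this $P$. The function $v_b\circ\Phi^t$ is
holomorphic and bounded by $P$ for $|t|<\sigma$. Therefore
$$
|\mathcal L^nv_b|\le n!\,P\sigma^{-n}\le n!\,P^{n+1}(20/\log n)^n .
$$
The momenta are Gaussian, so $\E P^{2n+2}\le Cn^d(Cn)^{n+1}$. The upper bound follows.

For the lower bound we estimate one coefficient of $\mathcal L^nV$. Let
$\chi_{uv}=e^{i(\theta_u-\theta_v)}$. Then $V=-\frac12\sum\chi_{uv}$ and
$\mathcal L=\mathcal L_0+\mathcal L_1$ with
$$
\mathcal L_0=\sum_up_u\partial_{\theta_u},\qquad
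\mathcal L_1=\frac i2\sum\chi_{uv}(\partial_{p_u}-\partial_{p_v}),
$$
where the sums which contain $\chi_{uv}$ run over ordered pairs of neighbours. Expand
$\mathcal L^nV$ accordingly. A term in which $\mathcal L_1$ is applied $j$ times is a product of
$j+1$ factors $\chi_{uv}$ and a homogeneous polynomial in $p$ of degree $n-2j$.

Take $k\ge1$ such that $r=n-2(k-1)\ge1$. Let $h_r$ be the normalised Hermite polynomial of
degree $r$ for the Gaussian law with variance $1/\beta$, and let
$$
g_x(\theta)=\E\bigl(h_r(p_x)\,\mathcal L^nV\mid\theta\bigr).
$$
Fix a neighbour $y$ of $x$ and consider the Fourier coefficient of $g_x$ in the variables
$(\theta_x,\theta_y)$ at the frequency $(k,-k)$. A term can contribute only if its degree in
$p_x$ is at least $r$, so $j+1\le k$. A product of at most $k$ factors $\chi_{uv}$ has the
frequency $(k,-k)$ only if it consists of $k$ copies of $\chi=\chi_{xy}$.

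Let $w=i(p_x-p_y)$. The terms which contain no factors other than $\chi$ add up to
$-\frac12D^n\chi$, where
$$
D(\chi^aw^b)=a\chi^aw^{b+1}-b\chi^{a+1}w^{b-1}.
$$
Let $\alpha$ be the coefficient of $\chi^kw^r$ in $D^n\chi$. All contributions to $\alpha$ have
the sign $(-1)^{k-1}$. One of them is obtained by applying the two parts of $D$ alternately,
$k-1$ times each, and then applying the first part $r$ times. Thus
$|\alpha|\ge(k-1)!\,k^r\ge k^r$. The Fourier coefficient in question has modulus
$\frac12|\alpha|(r!\,\beta^{-r})^{1/2}$, whatever the values of the other angles.

The conditional density of $(\theta_x,\theta_y)$ with respect to the normalised Lebesgue
measure is at least $e^{-8d\beta}$. By Parseval's identity,
$\E g_x^2\ge c\,k^{2r}r!\,\beta^{-r}$. For fixed $\theta$ the functions $h_r(p_x)$,
$x\in\Lambda$, are orthonormal, so Bessel's inequality gives
$$
M_n\ge\frac1N\sum_x\E g_x^2\ge c\Bigl(\frac{k^2r}{e\beta}\Bigr)^r .
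$$
Finally, let $k=\lceil n/\log n\rceil$. Then $r\ge n-2n/\log n\ge n/2$ for large $n$, and
$$
M_n\ge(ca_n)^{2r}\ge(ca_n)^{2n}\,n^{-6n/\log n}=(ce^{-3}a_n)^{2n}.
\qedhere
$$
\end{proof}

\subsection{The tail of the spectrum}

\begin{theorem}\label{Thm:spectrum}
For every $d\ge1$ and $\beta>0$ there are $c,C,\Omega_0>0$ such that for all
$\Omega\ge\Omega_0$ and $L\ge3$
$$
\exp\bigl(-C(\Omega\log\Omega)^{2/3}\bigr)\le\nu(|\omega|\ge\Omega)
\le\exp\bigl(-c(\Omega\log\Omega)^{2/3}\bigr).
$$
\end{theorem}

\begin{proof}
Let $c_0$ and $C_0$ be the constants of Proposition~\ref{Pro:moments}, and let
$n=\lceil\gamma\,\ell(\Omega)\rceil$ with a fixed $\gamma>0$. Then
$a_n/\Omega\to\frac32\gamma^{3/2}$ as $\Omega\to\infty$.

For a small $\gamma$ we have $C_0a_n\le\Omega/e$, and Markov's inequality gives
$\nu(|\omega|\ge\Omega)\le\Omega^{-2n}M_n\le e^{-2n}$.

For a large $\gamma$ we have $c_0a_n\ge2\Omega$, so $M_n\ge(2\Omega)^{2n}$. By the
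Cauchy--Schwarz inequality,
$$
M_n\le\Omega^{2n-2}M_1+\bigl(M_{2n}\,\nu(|\omega|\ge\Omega)\bigr)^{1/2}.
$$
The first term is at most $M_n/2$. Since $a_{2n}\le3a_n$, we conclude that
$$
\nu(|\omega|\ge\Omega)\ge\frac{M_n^2}{4M_{2n}}\ge\frac14\Bigl(\frac{c_0}{3C_0}\Bigr)^{4n}.
\qedhere
$$
\end{proof}

\section{Molecular dynamics: the Lennard-Jones fluid}\label{Se:MD}

We now consider $N$ particles in the torus $(\mathbb R/L\mathbb Z)^3$, where $L\ge1$ and
$N\le\rho L^3$. The Hamiltonian is $H=K+V$ with
$$
K=\frac12\sum_i|p_i|^2,\qquad V=\sum_{i<j}v(q_i-q_j),\qquad
v(q)=\sum_{k\in\mathbb Z^3}\bigl(|q+Lk|^{-12}-|q+Lk|^{-6}\bigr).
$$
The Verlet map $S_h$ is the composition of the flows of $V$, $K$ and $V$ for the times $h/2$,
$h$ and $h/2$. The classical theorem on conservation of energy \cite[Ch.~IX]{HLW} assumes that
the numerical trajectory stays in a given compact set. If this is deduced from the energy
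alone, one has to allow a single pair of particles to collect an energy of order $N$, and the
step must then be smaller than a negative power of $N$. We show that a power of $\log N$ is
enough for thermal initial conditions. As before, they are drawn from the Gibbs measure of
the modified Hamiltonian. Measures of this type are used for sampling in~\cite{IH}.

In this section the constants depend on $\rho$ and $\beta$ only, and $h>0$ is small. Let
$$
r=h^{1/19},\qquad E=r^{-12}=h^{-12/19},
$$
and let $G$ be the set of points such that $|p_i|\le r^{-6}$ for all $i$ and the distance
between any two particles is at least $r$. We will use an elementary packing bound. If the
points of a set $\Gamma\subset\mathbb R^3$ are at least $r$ apart, then for any $q\in\mathbb R^3$,
$t\ge r$ and $\alpha>3$
\begin{equation}\label{Eq:pack}
\sum_{y\in\Gamma,\ |q-y|\ge t}|q-y|^{-\alpha}\le C_\alpha r^{-3}t^{3-\alpha}.
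\end{equation}
It follows by summation over dyadic shells, since a ball of radius $t\ge r$ contains at most
$C(t/r)^3$ points of $\Gamma$.

\begin{proposition}\label{Pro:MD}
There is a continuous function $W$ on $G$ with the following properties.
\begin{enumerate}
\item[(i)] $|W|\le CN/E$, and $|W(z)-W(z')|\le C/E$ if $z,z'\in G$ differ in one particle only.
\item[(ii)] Let $H_*=H+W$. If $z$ and $S_h(z)$ belong to $G$, then
$|H_*(S_h(z))-H_*(z)|\le Ne^{-cE}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In order to switch off a particle, we replace $V$ by
$\sum_{i<j}\lambda_i\lambda_jv(q_i-q_j)$. We regard the $\lambda_i$ as additional coordinates,
with conjugate momenta $\xi_i$ which do not enter the Hamiltonians. On the extended phase
space we use the norm
$$
\|(q,p,\lambda,\xi)\|=\max_i\,\max\bigl\{20|q_i|/r,\ r^6|p_i|,\ |\lambda_i|,\ r^5|\xi_i|\bigr\}.
$$
Let $z_0$ be a real point with $(q,p)\in G$ and $\lambda\in[0,1]^N$. On $B_2$ the vector between
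two particles, or their periodic images, has the form $a+b$, where $a$ is real, $|a|\ge r$ and
$|b|\le r/5$. Then $|(a+b)\cdot(a+b)|\ge|a|^2/2$. So $V$ is holomorphic on $B_2$, and
\eqref{Eq:pack} gives $|\partial_{q_i}V|\le Cr^{-13}$ and $|\partial_{\lambda_i}V|\le Cr^{-12}$.
It follows that $\|X_K\|$ and $\|X_V\|$ are at most $1/(2\sigma)$ on $B_2$, where
$\sigma=c_0r^7$ with a small constant $c_0$. Hence $f_s=S_{\sigma s}$ satisfies \eqref{Eq:near}.

Define $m$ and $H_*$ by \eqref{Eq:Hstar} with $\epsilon=h$, and let $W=H_*-H$. We have
$h/\sigma=1/(c_0E)$, so $m\ge cE$. Since $H_2=0$, the $\xi_i$ component of \eqref{Eq:tail} with
$k=3$ gives
$$
|\partial_{\lambda_i}W|\le C_3r^{-5}h^{-1}(h/\sigma)^3\le C/E .
$$
If $\lambda_i=0$, the brackets $H_j$ with $j\ge2$ do not depend on $(q_i,p_i)$. If $\lambda=0$,
they vanish. Integrating in $\lambda_i$, we obtain (i) for $\lambda=(1,\dots,1)$.

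By \eqref{Eq:tail} with $k=1$, we have $|\partial_{q_i}H_*|\le Cr^{-13}$ and
$|\partial_{p_i}H_*|\le Cr^{-6}$ on $B_{1/2}$. The points $\zeta(1)$ and $S_h(z_0)$ lie in this
ball and have the same $\lambda$, and $H_*(\zeta(1))=H_*(z_0)$. Therefore \eqref{Eq:err} implies
$|H_*(S_h(z_0))-H_*(z_0)|\le CNEe^{-m}$, which proves (ii).
\end{proof}

Let $\mu$ be the probability measure on $G$ with density proportional to $e^{-\beta H_*}$. By
(i), the conditional density of each particle differs by a factor $1+O(1/E)$ from the one
defined by the usual Gibbs measure on $G$.

\begin{theorem}\label{Thm:MD}
For all $\rho,\beta>0$ there are $c,C,h_0>0$ with the following property. Let $h\in(0,h_0)$,
$n\ge1$ and
$$
nN\le\exp\bigl(ch^{-12/19}\bigr).
$$
Then with $\mu$-probability at least $1-\exp(-ch^{-12/19})$ the points $z_k=S_h^k(z)$,
$0\le k\le n$, belong to $G$ and satisfy
$$
|H_*(z_k)-H_*(z)|\le\exp\bigl(-ch^{-12/19}\bigr),\qquad
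\frac1N|H(z_k)-H(z)|\le Ch^{12/19}.
$$
\end{theorem}

\begin{proof}
Let $G'\subset G$ be the set where all $|p_i|\le r^{-6}/2$ and all distances between particles
are at least $2r$. One step moves a point by at most $h/\sigma\le1/2$ in the norm used above,
so $S_h(G')\subset G$.

We estimate $\mu(G\setminus G')$ by conditioning on all particles except the $i$-th one. Let
$V_i(q)=\sum_{j\ne i}v(q-q_j)$. By Proposition~\ref{Pro:MD}(i), the conditional law of
$(q_i,p_i)$ is at most twice the product law with density proportional to
$\exp(-\beta V_i(q)-\beta|p|^2/2)$ on the set of admissible $(q,p)$. Under the latter law the
event $|p|>r^{-6}/2$ has probability at most $e^{-cE}$.

Define $r_0$ by $\frac43\pi r_0^3\rho=\frac12$. We may assume that $r\le r_0$. The positions at
distance at least $r_0$ from the other particles fill at least a half of the torus, and
\eqref{Eq:pack} shows that $V_i\le Cr^{-3}$ there. On the other hand, if an admissible position
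is closer than $2r$ to another particle, then $V_i\ge(2r)^{-12}-Cr^{-6}$. So these positions have
probability at most $2\exp\bigl(-\beta(2^{-12}E-C\sqrt E)\bigr)$. Summing over $i$, we find
$c_1>0$ such that $\mu(G\setminus G')\le\delta$, where $\delta=Ne^{-c_1E}$. We may also assume that
$\delta$ is an upper bound in Proposition~\ref{Pro:MD}(ii).

Let $D_k$ be the set of $z\in G$ such that $z_k$ is the first point of the trajectory outside
$G'$. The map $S_h^k$ is injective on $D_k$, preserves volume, sends $D_k$ into $G\setminus G'$
and changes $H_*$ by at most $k\delta$. Consequently,
$$
\mu(D_k)\le e^{\beta k\delta}\mu(G\setminus G')\le e^{\beta k\delta}\delta .
$$
Let $c=c_1/3$. Then $n\delta\le e^{-2cE}$, and the union of $D_0,\dots,D_n$ has measure at most
$e^{-cE}$ for small $h$. Outside this union $|H_*(z_k)-H_*(z)|\le n\delta$ for $k\le n$. The
estimate for $H$ follows from Proposition~\ref{Pro:MD}(i).
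\end{proof}

In other words, a step of order $(\log nN)^{-19/12}$ is sufficient for a simulation of $N$
particles over $n$ steps. We do not know whether this exponent is optimal.

\end{document}
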